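# Counting model structures on ladders and long grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balchin, Ormsby, Osorno and Roitzheim counted the model structures on the chain $[n]$, refined the count by homotopy category, and asked what happens on $[n]\times[m]$. For $m=1$ we classify all model structures, obtain exact generating functions for both counts, and determine their asymptotics. The total number is asymptotic to $C\mu^n n^{-\alpha}$, where $\mu\approx15.348$ is algebraic and $\alpha\approx3.330$ is transcendental. In particular, the sequence is not P-recursive. For $1\ll m\ll n$ we show that the number of model structures is $2^{(1+o(1))m^2n/2}$.

## 1. Introduction

Write $\mathcal Q(L)$ for the set of model structures on a finite lattice $L$, and $[n]=\{0<\dots<n\}$. A model structure is *contractible* if every arrow is a weak equivalence. Contractible model structures correspond to transfer systems [FOOQW].

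### Previous results

The main theorem of [BOOR] states that $|\mathcal Q([n])|=\binom{2n+1}{n}$, and that exactly $\frac{2(k+1)}{n+k+2}\binom{2n+1}{n-k}$ of these model structures have homotopy category $[k]$. Question 5 of that paper asks for the structure of $\mathcal Q([n]\times[m])$. The strongest related results I know are the following.

- Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro [MORSVZ] characterize the possible weak equivalences and acyclic fibrations on any finite lattice. They describe all model structures on the diamonds and the pentagon. On the *ladder* $[n]\times[1]$, they classify the possible weak equivalences.
- Balchin, MacBrough and Ormsby [BMO] give a recursion for the number $T_n$ of contractible model structures on the ladder, and an asymptotic lower bound. The number $T_n$ also counts homotopy types of $N_\infty$-operads for $C_{qp^n}$.
- The model structures on $[n]\times[m]$ in which every arrow is a fibration are counted in [HMOO].
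- Luo and Rognerud [LR] identify transfer systems with cliques in a graph and deduce lower bounds for Boolean lattices.

Balchin [Bal] remarks that the methods of [BOOR] seem not to extend beyond chains. To my knowledge, the model structures on ladders have not been enumerated, and the exponential growth rate was unknown even for $T_n$.

### New results

Let $Q_n=|\mathcal Q([n]\times[1])|$. Let $Q_{n,k}$ count those with homotopy category equivalent to $[k]$, so that $Q_{n,0}=T_n$. Write $|\mathrm{Ho}\,M|$ for the number of weak equivalence classes of $M$. Put

$$I(x)=\sum_{n\ge1}\frac{2}{n(n+1)}\binom{4n+1}{n-1}x^n=x+3x^2+13x^3+68x^4+399x^5+\cdots,$$

$$T(x)=\sum_{n\ge0}T_nx^{n+1}=2x+10x^2+68x^3+544x^4+4828x^5+\cdots.$$

The series $T$ is determined by Lemma 4 below.

**Theorem A.** We have

$$\sum_{n\ge0}\ \sum_{M\in\mathcal Q([n]\times[1])}x^{n+1}t^{|\mathrm{Ho}\,M|}
=\frac{t\,(T-tI^2)}{(1-tI)^2}+\frac{t^2I(1+I)^2}{(1-tI)^2\bigl(1-(2t+t^2)I\bigr)},$$

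and, for every $k\ge0$,

$$\sum_{n\ge0}Q_{n,k}\,x^{n+1}=I^k\left((k+1)T-kI+\binom{k+2}{3}(1+I)^2\right).$$

Thus $Q_n=3,\ 23,\ 182,\ 1483,\ 12498,\dots$. The value $23$ agrees with [MORSVZ, Example 3.12].

Let $w_0\approx0.62237$ be the real root of $4w^3+3w^2+48w-32$, and let $z_0=\frac{2w_0-1}{w_0(w_0+4)}\approx0.08507$. Define

$$\mu=\frac1{z_0(1-z_0)^3}\approx15.348,\qquad \iota=\frac{1-2z_0}{(1-z_0)^3}-1\approx0.0835,$$

$$c=\frac{2-w_0}{5+2w_0}\approx0.2206,\qquad \alpha=1+\frac{\pi}{\arccos c}\approx3.330.$$

**Theorem B.** There is a constant $\kappa>0$ such that, for each fixed $k\geq0$,

$$Q_n\sim\frac{\kappa}{(1-\iota)^2}\,\mu^nn^{-\alpha},\qquad Q_{n,k}\sim(k+1)\iota^k\,\kappa\,\mu^nn^{-\alpha}.$$

In particular, $T_n\sim\kappa\mu^nn^{-\alpha}$. Only $O((256/27)^n)$ model structures have a homotopy category that is not a chain. The exponent $\alpha$ is transcendental, and none of the sequences $(Q_n)_n$, $(Q_{n,k})_n$ is P-recursive.

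So the binomial formulas of [BOOR] have no hypergeometric analogue on the ladder. The typical model structure also changes. On $[n]$, the proportion of contractible model structures is $2/(n+2)$. On the ladder it tends to $(1-\iota)^2\approx0.84$.

**Theorem C.** Let $P$ be a finite lattice of height $h\ge1$ with $r$ pairs $p<q$. For $n\ge1$,

$$\log_2|\mathcal Q([n]\times P)|=rn\left(1+O\!\left(\frac{|P|}{r}+\Bigl(\frac hn\Bigr)^{1/3}\right)\right),$$

with an absolute implied constant. In particular, $\log_2|\mathcal Q([n]\times[m])|\sim m^2n/2$ when $m\to\infty$ and $m/n\to0$. Moreover, $\log_2|\mathcal Q([n]\times[m])|=\Theta(m^2n)$ uniformly for $1\le m\le n$.

I do not obtain a closed form for $\kappa$, or exact counts for $m\ge2$.

## 2. Classification and proof of Theorem A

### Preliminaries

In a lattice, the lifting relation $(a\to b)\perp(a'\to b')$ means that $a\le a'$ and $b\le b'$ together imply $b\le a'$. A *transfer system* is a wide subcategory closed under pullbacks. A *cotransfer system* is one closed under pushouts. We use three known facts about finite lattices, all recalled in [BOOR].

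1. Transfer systems are exactly the right classes of weak factorization systems, and cotransfer systems are exactly the left classes [FOOQW].
2. Weak equivalences are *decomposable*: if a composite is a weak equivalence, so are both factors. The homotopy category is equivalent to the poset of weak equivalence classes, with the order generated by that of the lattice [DZ].
3. The pairs $R\subseteq R'$ of transfer systems on $[n]$, called *Tamari intervals*, number $[x^{n+1}]I$ [BBR, Cha].

By fact 1, a Tamari interval is equivalently a cotransfer system $A$ and a transfer system $R$ with $A\perp R$.

A model structure restricts to every interval of the lattice, because factorizations and lifts stay in the interval. Also, a covering arrow that is a weak equivalence is either an acyclic fibration or an acyclic cofibration, and not both.

**Lemma 1.** Let $W$ be a decomposable wide subcategory of a finite lattice. Let $A$ be a cotransfer system and $R$ a transfer system such that $W=R\circ A$ and $A\cap R$ consists of identities. Then there is a unique model structure with weak equivalences $W$, acyclic cofibrations $A$ and acyclic fibrations $R$.

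*Proof.* Take $a\to b$ in $A$ and $a'\to b'$ in $R$, with $a\le a'$ and $b\le b'$. The arrow $b\wedge a'\to b$ is a pushout of the first and a pullback of the second, so it is an identity. Hence $A\perp R$.

By fact 1, $({}^\perp R,R)$ and $(A,A^\perp)$ are weak factorization systems. Suppose $f\in W\cap{}^\perp R$, and write $f=f_2f_1$ with $f_1\in A$ and $f_2\in R$. Lifting $f$ against $f_2$ shows that $f_2$ is an identity. So $W\cap{}^\perp R=A$, and dually $W\cap A^\perp=R$. Finally, a decomposable subcategory satisfies two-out-of-three. ∎

### When all vertical arrows are weak equivalences

In $[n]\times P$, call $\{i\}\times P$ *column $i$*, and call arrows within a column *vertical*. For $P=[0]$, the next proposition is the classification in [BOOR].

**Proposition 2.** The model structures on $[n]\times P$ in which every vertical arrow is a weak equivalence correspond bijectively to the following data:

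- a partition of $[n]$ into intervals $B_0<\dots<B_k$;
- transfer systems $R^j$ on $B_j\times P$ such that, for $j\ge1$, the restriction of $R^j$ to its first column is contained in the restriction of $R^{j-1}$ to its last column.

The homotopy category is then $[k]$.

*Proof.* By two-out-of-three, whether $(i,p)\to(j,q)$ is a weak equivalence depends only on $i$ and $j$. By decomposability, the classes have the form $B_j\times P$. The acyclic fibrations restrict to transfer systems $R^j$, and closure under pullback gives the containments.

Conversely, take such data. Let $R$ be the union of the $R^j$, and let $A$ be the union of their left classes, formed in each block. On each column, $(A,R)$ is a weak factorization system on $P$. The right classes decrease from one column to the next, so the left classes increase.

Pull back an arrow $(i,p)\to(j,q)$ of $R$ along $(l,q')\le(j,q)$. If $l\ge i$, the pullback lies in the same block, hence in $R$. If $l<i$, it is $(l,p\wedge q')\to(l,q')$, which lies in $R$ because its copy in column $i$ does. So $R$ is a transfer system. Dually, $A$ is a cotransfer system, and Lemma 1 applies. ∎

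Now let $P=[1]$. Call the arrows $(i,0)\to(j,1)$ *diagonals*, and call the diagonal with $j=i$ *rung $i$*. The rungs in a transfer system form an initial segment.

A transfer system containing all rungs is the same as a pair $R_1\subseteq R_0$ of transfer systems on the top and bottom rows. Its diagonals are the $(i,0)\to(j,1)$ with $(i\to j)\in R_0$. A transfer system containing no rung has no diagonals, so it too is the same as such a pair.

Blocks with all rungs, no rungs, and some but not all rungs therefore have generating functions $I$, $I$ and $T-2I$. The condition in Proposition 2 says that the rungs of $\bigcup R^j$ form an initial segment. So at most one block is of the third kind, and the structures with $k+1$ blocks contribute

$$(k+2)I^{k+1}+(k+1)I^k(T-2I)=(k+1)I^kT-kI^{k+1}.\tag{1}$$

### When some rung is not a weak equivalence

The rungs that are acyclic fibrations form an initial segment, and those that are acyclic cofibrations form a final segment. The remaining rungs form a nonempty interval $[a,b]$.

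Call $i-1\to i$ *edge $i$*. For $e\in\{0,1\}$, let $W_e$, $A_e$, $R_e$ be the weak equivalences, acyclic cofibrations and acyclic fibrations in row $e$, viewed in $[n]$. Let $N_e$ be the set of edges not in $W_e$.

**Proposition 3.** The model structures on $[n]\times[1]$ in which some rung is not a weak equivalence correspond bijectively to the tuples $(a,b,N_0,N_1,A_0,R_1)$ with $0\le a\le b\le n$ satisfying these conditions:

- **(C1)** $N_0$ and $N_1$ agree on the edges $i<a$ and $i>b+1$.
- **(C2)** $a\in N_1$ if $a>0$, and $b+1\in N_0$ if $b<n$.
- **(C3)** $A_0$ is a cotransfer system, $R_1$ is a transfer system, $A_0\perp R_1$, and no arrow of $A_0\cup R_1$ passes over an edge of $N_0\cup N_1$.

*Proof. Necessity.* Condition (C1) follows from two-out-of-three.

If $a>0$ and $a\notin N_1$, then $(a-1,0)\to(a,1)$ is a weak equivalence. It has rung $a$ as a factor, which is a contradiction. The other half of (C2) is dual.

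Pullback and pushout give $R_1\subseteq R_0$ and $A_0\subseteq A_1$. These imply (C3).

*Injectivity.* The tuple determines the model structures on both rows. If $(i,0)\to(j,1)$ is a weak equivalence, so are rungs $i,\dots,j$. Hence $j<a$ or $i>b$. Using pullbacks, pushouts and composition, this diagonal is

- a weak equivalence exactly when $j<a$ and $(i\to j)\in W_0$, or $i>b$ and $(i\to j)\in W_1$;
- an acyclic fibration exactly when $j<a$ and $(i\to j)\in R_0$;
- an acyclic cofibration exactly when $i>b$ and $(i\to j)\in A_1$.

So the tuple determines the model structure.

*Surjectivity.* Given a tuple, let $W_e$ consist of the arrows of $[n]$ passing over no edge of $N_e$. By Proposition 2 with $P=[0]$, the pairs $(W_0,A_0)$ and $(W_1,R_1)$ define model structures on $[n]$. Their other acyclic classes are $R_0=W_0\cap A_0^\perp$ and $A_1=W_1\cap{}^\perp R_1$. By (C3), $R_1\subseteq R_0$ and $A_0\subseteq A_1$.

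Define $W,R,A$ on the ladder by these rows and the three rules above. We check the hypotheses of Lemma 1.

By (C2), no arrow of $W_1$ leaves the columns $<a$, and no arrow of $W_0$ enters the columns $>b$. By (C1), $W_0=W_1$ on each of these two sets of columns. Hence $W$ is a decomposable subcategory.

A bottom arrow of $R$ followed by a diagonal of $R$ lies in $R$. So does a diagonal of $R$ followed by a top arrow of $R$, because that top arrow lies in $R_1\subseteq R_0$ and stays in the columns $<a$.

Pullbacks of row arrows of $R$ lie in $R$ because $R_1\subseteq R_0$. The pullback of a diagonal $(i,0)\to(j,1)$ of $R$ along $(l,e)$ is $(\min(i,l),0)\to(l,e)$, which lies in $R$. So $R$ is a transfer system, and dually $A$ is a cotransfer system.

The classes $A$ and $R$ share only identities. A diagonal of $W$ with $j<a$ lies in $R\circ A$ by factoring in the bottom row. One with $i>b$ does so by factoring in the top row. Thus $W=R\circ A$. ∎

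### Proof of Theorem A

Multiplying (1) by $t^{k+1}$ and summing over $k$ gives the first fraction in the theorem.

For the structures of Proposition 3, fix $(a,b,N_0,N_1)$. The edges of $N_0\cup N_1$ cut $[n]$ into segments. By (C3), choosing $(A_0,R_1)$ amounts to choosing a Tamari interval independently on each segment. So each segment has weight $I$. By (C2), $[a,b]$ is a union of segments.

The first segment of $[a,b]$ gives two weak equivalence classes. Each cut inside $[a,b]$ adds one class if it lies in exactly one of $N_0,N_1$, and two if it lies in both. So $[a,b]$ contributes

$$\frac{t^2I}{1-(2t+t^2)I}.$$

The columns $<a$ are either absent or consist of $j\ge1$ segments. In the latter case they add $j$ classes if $a\in N_0$, and $j-1$ otherwise. They contribute

$$1+(1+t^{-1})\frac{tI}{1-tI}=\frac{1+I}{1-tI}.$$

The columns $>b$ contribute the same factor. This proves the first formula.

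We claim that the homotopy category fails to be a chain exactly when there are $i\in N_1$ and $j\in N_0$ with $a<i\le j\le b$. Given such $i,j$, consider

$$\{(l,1):l\ge a\}\cup\{(l,0):l>b\}\quad\text{and}\quad\{(l,1):l\ge i\}\cup\{(l,0):l\ge j\}.$$

Both are up-sets and unions of classes. The first contains $(i-1,1)$ but not $(j,0)$. The second contains $(j,0)$ but not $(i-1,1)$. So the classes of these two objects are incomparable.

If no such $i,j$ exist, choose $l\in[a,b]$ such that $N_1$ misses $(a,l]$ and $N_0$ misses $(l,b]$. The maximal chain of the ladder that uses rung $l$ then meets every class. This proves the claim.

So for a chain, the cuts inside $[a,b]$ are some bottom-only cuts followed by some top-only cuts. These structures contribute $t^2I(1+I)^2/(1-tI)^4$. The coefficient of $t^{k+1}$ is $\binom{k+2}3I^k(1+I)^2$. Adding (1) proves the second formula. ∎

## 3. From transfer systems to a random walk

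### The functional equation

Let $R$ be a transfer system on $[n]\times[1]$. Following [BMO], call column $i$ *stationary* if $R$ has no arrow $(j,1)\to(j',1)$ with $j\le i<j'$. Call it *extendable* if $(i,0)\to(n,0)$ lies in $R$. Put

$$F(s,y)=1+\sum_{n,R}x^{n+1}s^{\#\text{extendable}}\,y^{\#\text{stationary}}.$$

Let $G(y)$ be defined in the same way with $s=1$, summing only over the $R$ that contain all rungs. Thus $F(1,1)=1+T$ and $G(1)=1+I$. Let $D_y$ be the linear operator $y^k\mapsto1+y+\dots+y^k$.

The next lemma is the recursion of [BMO, §4] in generating function form. We recall its proof.

**Lemma 4.** We have $G=1+xyG\,D_yG$ and

$$F=1+xsy\bigl(G(y)D_yF+G(s)D_sF\bigr).$$

*Proof.* Let $A={}^\perp R$. Let $e$ be the middle object of the $(A,R)$-factorization of $(0,0)\to(n,1)$. By lifting, $e$ is unique, and no arrow of $R$ enters $\{e':e'\ge e\}$ from outside.

Suppose $e=(b,0)$. Then $R$ contains every arrow out of $e$ and every rung $\le b$. It is determined by three pieces of data:

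- its restriction to the columns $<b$, which contains all rungs;
- its restriction $R'$ to the columns $>b$;
- the largest $j$ with $(b,1)\to(j,1)$ in $R$, which is either $b$ or a stationary column of $R'$.

Every such choice gives a transfer system. The extendable columns are $b$ and those of $R'$. If $R'$ has $k$ stationary columns, the choices of $j$ leave $1,\dots,k+1$ stationary columns $\ge b$. So these systems contribute $xsyG(y)D_yF$.

If $R$ contains all rungs, then $e$ is in the bottom row, and the same decomposition gives the equation for $G$.

The half-turn of the ladder reverses order and sends $A$ to a transfer system $R^*$. The map $R\mapsto R^*$ is an involution that moves $e$ to the other row. Column $i<n$ is stationary for $R$ exactly when $(0,1)\to(i+1,1)$ lies in $A$, that is, when column $n-i-1$ is extendable for $R^*$. Column $n$ is always both stationary and extendable. So the involution exchanges $s$ and $y$, which gives the last term. ∎

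### Walks in a quadrant

Substitute $s=1+u$ and $y=1+v$, and work in $\mathbb Q[[x,u,v]]$. Let $[\,\cdot\,]_+$ delete all monomials with a negative exponent. Then

$$D_yf=\frac{yf(y)-f(1)}{y-1}=\bigl[(1+v^{-1})f\bigr]_+ .$$

Write the equation for $F$ as $F=1+\Omega F$, and define

$$J=sy\,G(s)G(y),\qquad H(y)=x(1+v^{-1})G(y),\qquad S=sy\bigl(H(s)+H(y)\bigr),$$

where $H(s)=x(1+u^{-1})G(s)$. Since $D_y$ commutes with multiplication by functions of $s$, and $D_s$ with functions of $y$,

$$\Omega(Jf)=J\,[Sf]_+ .\tag{2}$$

The series $S$ is divisible by $x$ and has nonnegative coefficients. Regard its coefficient of $u^iv^jx^\ell$ as the weight of a step $(i,j)$ of *length* $\ell\ge1$. For $a\in\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$, let $E_a(x)$ count the weighted walks from $a$ to $0$ that stay in $\mathbb N^2$, by total length.

Write $(1+I)^2/J=\sum\nu_{a,m}u^{a_1}v^{a_2}x^m$. Apply (2) repeatedly to $F=\sum_k\Omega^k(J\cdot J^{-1})$, and set $u=v=0$. This gives

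$$1+T=\sum_{a,m}\nu_{a,m}\,x^mE_a(x).\tag{3}$$

The coefficients $\nu_{a,m}$ have both signs, so we also need a lower bound. Write $\succeq$ for coefficientwise comparison in $x,u,v$. If $f\succeq0$, then $D_yf\succeq f$ and $D_sf\succeq f$. Hence $\Omega^21\succeq x^2J$, and (2) gives

$$T\succeq x^2E_0(x).\tag{4}$$

### The critical point

The equation for $G$ is Chapoton's equation for Tamari intervals. By [BFP], in the case $m=1$, its solution is

$$x=z(1-z)^3,\qquad y=\frac{1+w}{(1+zw)^2},\qquad G=\frac{(1+zw)(1-2z-z^2w)}{(1-z)^3}.\tag{5}$$

This is an identity of power series in $z$, which can also be checked by substitution. The value $y=1$ corresponds to $w=0$. It follows that

$$1+I=\frac{1-2z}{(1-z)^3},\qquad H(y)=\frac{z(1+w)(1+zw)}{w},\qquad \psi:=S|_{s=y}=\frac{2z(1+w)^3}{w(1+zw)^3}.\tag{6}$$

At $(z_0,w_0)$, the variables take the values $x_0=1/\mu\approx0.06516$ and $y_0=1+v_0\approx1.4633$.

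The series $I$ has radius of convergence $27/256>0.105$. For $x\ge0$ and $y\ge1$ we have $G\le1+I(xy)$, since the number of stationary columns is at most the number of columns. As $x_0y_0<0.096$, the series $G$ converges near $(x_0,y_0)$.

For $w$ near $w_0$ and $0\le z\le z_0$, we have $y>1$ and $xy$ increases with $z$. By analytic continuation, (5) and (6) hold for the sums of the series near $(z_0,w_0)$. In particular, $I(x_0)=\iota$.

We also have $1/G=1-xyD_yG$, with $0\preceq xyD_yG\preceq G$, and $v_0<1$. Therefore

$$\sum|\nu_{a,m}|\,u^{a_1}v^{a_2}x^m\ \text{ converges near }(u,v,x)=(v_0,v_0,x_0).\tag{7}$$

**Lemma 5.** Evaluating the terms of $S$ at $(u,v,x)=(v_0,v_0,x_0)$ gives a probability distribution of steps and lengths $(X,\ell)\in\mathbb Z^2\times\mathbb Z_{\ge1}$. It has a finite exponential moment and $\mathbb EX=0$. The two coordinates of $X$ have correlation $-c$.

*Proof.* At $(z,w)=(z_0,w_0)$ we have

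$$1+zw=\frac{3(1+w)}{w+4},\qquad \frac z{1+zw}=\frac{2w-1}{3w(1+w)}.$$

Hence $\psi=2(2w-1)(w+4)^2/(27w^2)$, which equals $1$ by the cubic equation for $w_0$. So we have a probability distribution. It has an exponential moment because $S$ converges in a neighbourhood of the point.

Differentiate with $z$, and hence $x$, held fixed. At the same point,

$$\partial_w\log\psi=\frac3{1+w}-\frac1w-\frac{3z}{1+zw}=0,$$

$$\partial_w^2\log\psi=\frac{2(2-w)}{3w^2(1+w)},\qquad \partial_w\log y=\frac{2-w}{3w(1+w)}.$$

As a function of $v$, $\psi$ is the probability generating function of $X_1+X_2$. So $\mathbb E(X_1+X_2)=0$, and symmetry gives $\mathbb EX=0$. With $\beta=v_0/y_0$,

$$\operatorname{Var}(X_1+X_2)=(v\partial_v)^2\log\psi=\beta^2\frac{\partial_w^2\log\psi}{(\partial_w\log y)^2}=\beta^2\,\frac{6(1+w_0)}{2-w_0}.$$

Since $\psi=2y^2H$ is stationary, $v\partial_vH/H=-2\beta$. Hence

$$\operatorname{Cov}(X_1,X_2)=(u\partial_u)(v\partial_v)\log\bigl(H(s)+H(y)\bigr)=-\beta^2.$$

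It follows that $\operatorname{Var}X_1=\operatorname{Var}X_2=\beta^2(5+2w_0)/(2-w_0)=\beta^2/c$. ∎

The support contains the steps $0,\pm e_1,\pm e_2$ with length $1$, and the step $0$ with length $2$. So the distribution is strongly aperiodic in $\mathbb Z^3$.

## 4. Walks with prescribed total length

Let $(Z_k,L_k)$ be the sum of $k$ independent copies of $(X,\ell)$. For $a\in\mathbb N^2$, let $\tau_a$ be the first $k$ with $a+Z_k\notin\mathbb N^2$. Put $p=\pi/\arccos c=\alpha-1$. Below, $C$ and $\varepsilon$ are positive constants that may change from line to line.

We use the following result of Denisov and Wachtel [DW, Theorem 1, Example 2 and Theorem 3].

**(DW)** For a centred planar walk with all moments finite and correlation $-c\in(-1,1)$, which can take the steps $e_1$ and $e_2$, we have $\mathbb P(\tau_a>k)\sim V(a)k^{-p/2}$ with $V(a)>0$. Conditionally on $\tau_a>k$, the vector $(a+Z_k)/\sqrt k$ converges in law to a distribution on the open quadrant with positive density.

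Here their results are applied to the open quadrant with starting point $a+(1,1)$. The steps $e_1,e_2$ ensure that $V$ is positive. Both $Z$ and $-Z$ satisfy the hypotheses.

We must fix the total length rather than the number of steps, so the local limit theorems of [DW] do not apply directly. We adapt their method of combining (DW) with an unconditioned local limit theorem.

**Proposition 6.** Let $U_n(a)=\sum_{k\ge0}\mathbb P(\tau_a>k,\ a+Z_k=0,\ L_k=n)$. For each $a\in\mathbb N^2$, the sequence $n^\alpha U_n(a)$ has a finite positive limit. Moreover,

$$U_n(a)\le C(1+|a|)^p(1+n)^{-\alpha}\quad\text{for all }a,n.$$

*Proof.* **Step 1: a uniform survival bound.** Take $m=m_0+\lceil|a|^2\rceil$, with $m_0$ a large constant. By (DW), with probability at least $\varepsilon m^{-p/2}$, the walk from $0$ survives $m$ steps and ends with both coordinates at least $\sqrt m\ge|a|$. Survival is monotone in the starting point, so $\varepsilon m^{-p/2}\,\mathbb P(\tau_a>k)\le\mathbb P(\tau_0>k)$. Thus

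$$\mathbb P(\tau_a>k)\le C(1+|a|)^pk^{-p/2}.\tag{8}$$

**Step 2: the unrestricted walk.** Let $\lambda=\mathbb E\ell$ and $\Gamma(b,m)=\sum_{j\ge0}\mathbb P(Z_j=b,L_j=m)$. Since $L_j$ is strictly increasing, $\Gamma\le1$, and only terms with $j\le m$ contribute. For $j\ge1$,

$$\mathbb P(Z_j=b,L_j=m)\le Cj^{-3/2}\exp\left(-\varepsilon\,\frac{|b|+|m-\lambda j|}{\sqrt j}\right).\tag{9}$$

To see this, split the steps into two halves. One half must account for at least half of the deviation from the mean. The exponential Chebyshev inequality, with parameter of order $j^{-1/2}$, bounds the probability of this by a constant times the exponential factor. By the local limit theorem in $\mathbb Z^3$, the other half takes any prescribed value with probability at most $Cj^{-3/2}$.

Summing (9) over $j\le m$ gives

$$\Gamma(b,m)\le Cm^{-1}e^{-\varepsilon|b|/\sqrt m}\qquad(m\ge1).\tag{10}$$

Let $B_t$ be Brownian motion with the covariance of $X$, and let $\varphi_t$ be its density. Put $\gamma(\eta,t)=\lambda^{-1}\varphi_{t/\lambda}(\eta)$ for $t>0$, and $\gamma(\eta,t)=0$ for $t\le0$. Then

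$$n\Gamma(b_n,m_n)\to\gamma(\eta,t)\quad\text{whenever }(b_n/\sqrt n,\ m_n/n)\to(\eta,t)\ne(0,0).\tag{11}$$

For $t\le0$ this follows from (10). For $t>0$, apply the local limit theorem to the terms with $|m_n-\lambda j|\le K\sqrt n$. They form a Riemann sum in the third coordinate of the Gaussian density. By (9), the remaining terms contribute $O(e^{-\varepsilon K})+o(1)$ to $n\Gamma$. Letting $K\to\infty$ proves (11).

**Step 3: the killed walk.** Let

$$\Gamma^+(b,b',m)=\sum_{j\ge0}\mathbb P(\tau_b>j,\ b+Z_j=b',\ L_j=m).$$

The strong Markov property at $\tau=\tau_b$ gives

$$\Gamma^+(b,b',m)=\Gamma(b'-b,m)-\mathbb E\,\Gamma(b'-b-Z_\tau,\ m-L_\tau).$$

Suppose that $b/\sqrt n\to\eta$ and $b'/\sqrt n\to\eta'$, both in the open quadrant, and that $m/n\to t>0$. Let $\sigma$ be the exit time of $\eta+B$ from the quadrant. By Donsker's theorem and the law of large numbers, $(Z_\tau/\sqrt n,L_\tau/n)$ converges in law to $(B_\sigma,\lambda\sigma)$.

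The exit point lies outside the quadrant, so $|b'-b-Z_\tau|\ge\delta\sqrt n$ for some $\delta>0$. By (10), $n$ times the quantity inside the expectation is bounded. So (11) gives

$$n\Gamma^+(b,b',m)\to\gamma(\eta'-\eta,t)-\mathbb E\,\gamma(\eta'-\eta-B_\sigma,\ t-\lambda\sigma).\tag{12}$$

By Hunt's formula, this limit is $\lambda^{-1}$ times the transition density, at time $t/\lambda$, of Brownian motion killed on leaving the quadrant. It is therefore positive.

**Step 4: the two ends.** Let $d=\lfloor n/(3\lambda)\rfloor$. The terms of $U_n(a)$ with $k<2d$ sum to at most $\mathbb P(L_{2d}\ge n)=O(e^{-\varepsilon n})$.

In the other terms, separate the first $d$ and the last $d$ steps, and reverse the last $d$. Let $(Z',L')$ be an independent copy of the walk, and let $\tau'_0$ be the exit time of $-Z'$. Uniformly in $a$,

$$U_n(a)=\mathbb E\bigl[\Gamma^+(a+Z_d,\,-Z'_d,\ n-L_d-L'_d);\ \tau_a>d,\ \tau_0'>d\bigr]+O(e^{-\varepsilon n}).$$

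For each $\delta>0$, the event $|L_d+L_d'-2n/3|>\delta n$ has exponentially small probability. Since $\Gamma^+\le1$, we may discard this event for $\delta=1/6$. On its complement, $\Gamma^+\le C/n$ by (10). Together with (8), this proves the uniform bound.

Now fix $a$ and condition on the two independent survival events. Their joint probability is asymptotic to a positive multiple of $n^{-p}$. Hence $(n-L_d-L_d')/n\to1/3$ in conditional probability. By (DW), the two endpoints divided by $\sqrt n$ converge in law to random points of the open quadrant. By (12) and bounded convergence, the conditional expectation of $n\Gamma^+$ has a finite positive limit. Since $\alpha=p+1$, the proposition follows. ∎

## 5. Proof of Theorem B

By the definition of the step distribution, $x_0^n[x^n]E_a=v_0^{a_1+a_2}U_n(a)$. So (3) gives

$$n^\alpha x_0^n\,[x^n](1+T)=\sum_{a}\sum_{m\le n}\nu_{a,m}\,x_0^m\,v_0^{a_1+a_2}\;n^\alpha U_{n-m}(a).$$

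By Proposition 6, $n^\alpha U_{n-m}(a)$ converges for fixed $a,m$, and it is at most $C(1+|a|)^p(1+m)^\alpha$. By (7) and dominated convergence, the right side has a finite limit. By (4) and Proposition 6, this limit is positive. Hence $T_n\sim\kappa\mu^nn^{-\alpha}$ for some $\kappa>0$.

If a series $f$ has radius of convergence greater than $x_0$, dominated convergence now gives

$$[x^{n+1}](fT)/T_n\to f(x_0).\tag{13}$$

Letting $z\uparrow1/4$ in (6) gives $I(27/256)=5/27<1/3$. So every term not involving $T$ in Theorem A, with $t=1$, converges absolutely at $x=27/256$. These terms have coefficients $O((256/27)^n)$. This bounds the number of structures in Proposition 3, which include all those whose homotopy category is not a chain.

Since $256/27<\mu$, applying (13) with $f=(1-I)^{-2}$ and $f=(k+1)I^k$ gives the stated asymptotics.

For the last assertion we follow the strategy of Bostan, Raschel and Salvy [BRS]. The cubic $4w^3+3w^2+48w-32$ has no root modulo $5$, so it is irreducible over $\mathbb Q$. It is strictly increasing on $\mathbb R$, so it has two non-real roots. Since $\mathbb Q(c)=\mathbb Q(w_0)$, the number $c$ has non-real conjugates.

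The cosine of a rational multiple of $\pi$ has only real conjugates. Therefore $\arccos(c)/\pi$ is irrational. Since $e^{i\arccos c}$ is algebraic, the Gelfond–Schneider theorem shows that $\arccos(c)/\pi$ is transcendental. Hence so is $\alpha$.

Finally, an integer sequence asymptotic to $K\rho^nn^{-\alpha}$, with $K>0$ and $\alpha$ irrational, is not P-recursive [BRS, Theorem 3]. ∎

## 6. Proof of Theorem C

### Upper bound

We show that

$$|\mathcal Q([n]\times P)|\le\binom{2n+1}{n}^{|P|}\bigl((n+2)2^{n+1}\bigr)^r.\tag{14}$$

First choose the model structure on each row $[n]\times\{p\}$. By [BOOR], this gives the first factor. Let $R_p$ be the acyclic fibrations of row $p$.

Fix $p<q$. Let $D$ be the set of $(i,j)$ such that $(i,p)\to(j,q)$ is an acyclic fibration. There is an $a\in\{0,\dots,n+1\}$ such that $(i,i)\in D$ exactly when $i<a$.

If $(i,j)\in D$, pullback gives $(i\to j)\in R_p$ and $(i,j')\in D$ for $i\le j'\le j$. In particular, $i<a$. Conversely, if $(i\to j)\in R_p$ and $j<a$, composition gives $(i,j)\in D$.

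So, given $a$, the set $D$ is determined by the numbers $d(i)=\max\{j:(i,j)\in D\}$ for those $i<a$ with $(i\to a-1)\in R_p$. These numbers lie in $[a-1,n]$. If $i'<i$ are two such indices, then $(i'\to i)\in R_p$, so $d(i')\ge d(i)$. There are at most $\binom{n+1}{a}$ such sequences, and hence at most $2^{n+1}$ choices for $D$.

These choices determine the acyclic fibrations. The weak equivalences are determined by their covering arrows, so it remains to specify the vertical acyclic cofibrations. For each $p<q$, these occupy a final segment of the columns, giving at most $n+2$ choices. This proves (14), and therefore

$$\log_2|\mathcal Q([n]\times P)|\le2n|P|+r\bigl(n+1+\log_2(n+2)\bigr).$$

This implies all the upper bounds in the theorem.

### Lower bound

Order the arrows of a lattice componentwise, by source and target. Any down-set of arrows, together with the identities, is a transfer system; compare the description of the spine in [LR]. Indeed, a pullback of an arrow lies below that arrow, and a composite lies below its last factor.

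Let $\mathcal A$ be the poset of arrows $(i,p)\to(j,q)$ with $p<q$. Distinct down-sets of $\mathcal A$ give distinct transfer systems, by taking their downward closures among all arrows. So it suffices to construct many down-sets of $\mathcal A$.

Let $\rho(p)\le h$ be the length of the longest chain ending at $p$. Put $n'=2\lfloor n/2\rfloor$, and take an integer $b\ge2$ with $N=n'-4hb\ge0$. For each $p<q$, choose a path $f_{pq}:\{0,\dots,n\}\to\mathbb Z$ with steps $\pm1$. Require that it start at $n'-2b(\rho(p)+\rho(q))$ and stay at distance less than $b$ from its starting point. Set

$$\mathcal D=\{(i,p)\to(j,q)\text{ in }\mathcal A:\ i+j\le f_{pq}(j-i)\}.$$

The function $i+j-f_{pq}(j-i)$ is weakly increasing in $i$ and $j$. Also $f_{p'q'}>f_{pq}$ whenever $(p',q')<(p,q)$ componentwise. So $\mathcal D$ is a down-set of $\mathcal A$.

For $\delta\le N$, we have $\delta\le f_{pq}(\delta)\le n$ and $f_{pq}(\delta)\equiv\delta\pmod2$. Hence $f_{pq}(\delta)$ is the largest value of $i+j$ among the arrows $(i,p)\to(j,q)$ of $\mathcal D$ with $j-i=\delta$. Thus $\mathcal D$ determines the first $N$ steps of every path.

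The vector $\bigl(\cos\frac{\pi t}{2b}\bigr)_{|t|<b}$ is an eigenvector of the path graph, with eigenvalue $2\cos\frac\pi{2b}$ and maximum at $t=0$. So each path has at least $(2\cos\frac\pi{2b})^N$ possible initial segments. Therefore

$$\log_2|\mathcal Q([n]\times P)|\ge rN\log_2\Bigl(2\cos\frac\pi{2b}\Bigr)\ge rn\bigl(1-O(hb/n+b^{-2})\bigr).$$

Taking $b=\lceil(n/h)^{1/3}\rceil+1$ gives the required bound. If this choice makes $N$ negative, then $h/n$ is bounded below and the required bound is trivial.

Finally, let $P=[m]$ with $1\le m\le n$. Then $|\mathcal A|=\binom{m+1}2\binom{n+2}2\ge m^2n^2/4$, and $i+j+p+q$ takes at most $4n$ values on $\mathcal A$. So $\mathcal A$ has an antichain of size at least $m^2n/16$. Its subsets generate distinct down-sets, so $\log_2|\mathcal Q([n]\times[m])|\ge m^2n/16$. ∎

## References

- **[Bal]** S. Balchin, *ninfty: A software package for homotopical combinatorics*, arXiv:2504.01003.
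- **[BBR]** S. Balchin, D. Barnes, C. Roitzheim, *$N_\infty$-operads and associahedra*, Pacific J. Math. 315 (2021).
- **[BFP]** M. Bousquet-Mélou, É. Fusy, L.-F. Préville-Ratelle, *The number of intervals in the $m$-Tamari lattices*, Electron. J. Combin. 18(2) (2011), P31.
- **[BMO]** S. Balchin, E. MacBrough, K. Ormsby, *The combinatorics of $N_\infty$ operads for $C_{qp^n}$ and $D_{p^n}$*, arXiv:2209.06992.
- **[BOOR]** S. Balchin, K. Ormsby, A. M. Osorno, C. Roitzheim, *Model structures on finite total orders*, arXiv:2109.07803.
- **[BRS]** A. Bostan, K. Raschel, B. Salvy, *Non-D-finite excursions in the quarter plane*, J. Combin. Theory Ser. A 121 (2014), 45–63.
- **[Cha]** F. Chapoton, *Sur le nombre d'intervalles dans les treillis de Tamari*, Sém. Lothar. Combin. 55, Art. B55f.
- **[DW]** D. Denisov, V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015), 992–1044.
- **[DZ]** J.-M. Droz, I. Zakharevich, *Extending to a model structure is not a first-order property*, New York J. Math. 27 (2021), 319–348.
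- **[FOOQW]** E. E. Franchere, K. Ormsby, A. M. Osorno, W. Qin, R. Waugh, *Self-duality of the lattice of transfer systems via weak factorization systems*, Homology Homotopy Appl. 24 (2022).
- **[HMOO]** U. Hafeez, P. Marcus, K. Ormsby, A. M. Osorno, *Saturated and linear isometric transfer systems for cyclic groups of order $p^mq^n$*, Topology Appl. 317 (2022), 108162.
- **[LR]** Y. Luo, B. Rognerud, *On the lattice of the weak factorization systems on a finite lattice*, arXiv:2410.06182.
- **[MORSVZ]** K. Mazur, A. M. Osorno, C. Roitzheim, R. Santhanam, D. Van Niel, V. Zapata Castro, *Characterizing model structures on finite lattices*, arXiv:2511.06151.
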